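\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\BC{{\mathbb{C}}}
\def\BZ{{\mathbb{Z}}}
\def\R{{\mathcal{R}}}
\def\reg{\operatorname{reg}}
\def\triv{\operatorname{triv}}
\def\Br{\operatorname{Br}}
\def\Conf{\operatorname{Conf}}
\def\Mod{\operatorname{Mod}}
\def\lcm{\operatorname{lcm}}

\title[A Garside structure of type $(de,e,r)$]
{Non-crossing partitions and a Garside structure of type $(de,e,r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Garside structure, with finitely many simple elements, on the
braid group of $G(de,e,r)$ for all $d\geq 2$, $e$ and $r$. The simple elements
are indexed by non-crossing partitions. This extends the theorem of Bessis and
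Corran on $G(e,e,r)$ to the whole infinite family, and implies that the braid
group of a complex reflection group without a factor $G_{31}$ is a Garside
group. We also give an explicit presentation, and classify the groups
$B(de,e,r)$, $d\geq 2$, up to isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

This article is about the braid group $B(de,e,r)$ of the complex reflection
group $G(de,e,r)$. For $d=1$, Bessis and Corran proved that it is a Garside
group, whose simple elements form a lattice of non-crossing partitions
\cite{bc}. Our main result (Theorem \ref{main}) removes the restriction on $d$:
\emph{the group $B(de,e,r)$ is a Garside group for all $d$, $e$ and $r$.}
For $d\geq 2$ there are $\binom{2r}{r}$ simple elements, again indexed by
non-crossing partitions, and the Garside element is a $dr$-th root of the full
twist.

\vspace{3mm}

By the Shephard--Todd classification, an irreducible complex reflection group
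belongs to the family $G(de,e,r)$ or is one of $G_4,\dots,G_{37}$. Its braid
group is the fundamental group of its space of regular orbits \cite{bmr}.
After \cite{bc}, other Garside structures on $B(e,e,r)$ were found by
Corran--Picantin \cite{cp} and Neaime \cite{neaime}, and Bessis constructed one
for every well-generated group \cite{bessis}. The groups of rank two can be
treated directly. This leaves $G_{31}$, and the groups $G(de,e,r)$ with
$d,e\geq 2$ and $r\geq 3$.

Whether the braid groups in this last family are Garside groups is recorded as
an open question by Lee and Lee \cite{leelee}. They have finite index in the
Artin group of type $B_r$. Hence they are vertex groups of Garside
\emph{groupoids}, and have, for instance, a solvable word problem.
Corran, Lee and Lee gave them a \emph{quasi}-Garside structure, with infinitely
many atoms and simple elements \cite{cll}. To our knowledge, Garside structures
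in the strict sense were available in two cases only. If $e\equiv\pm1 \pmod r$,
the group is isomorphic to the Artin group of type $B_r$ \cite{cm}. If $r$
divides $e$, it is the product of $\BZ$ and the Artin group of type
$\widetilde A_{r-1}$, and such products are Garside by a theorem of Haettel and
Huang \cite{hh}. The first group outside these two cases is $B(4,2,4)$. We will
see that $\lfloor r/2\rfloor+1$ isomorphism classes occur in rank $r$, of which
the above cases account for two.

As in \cite{krammer}, we regard a Garside structure as a lattice with a group
action, which is simply transitive in the case of a Garside group. The Artin
group of type $B_r$, ordered by its dual monoid, is a lattice on which
$B(de,e,r)$ acts by left multiplication, with $e$ orbits. We keep the lattice and
change the action. Right multiplication by the dual Garside element $\delta$
permutes the $e$ orbits cyclically, and we let each braid act by left
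multiplication followed by right multiplication by a suitable power of $\delta$.
The new action is simply transitive. The closest earlier construction is that of
\cite{hh}, where the extra factor $\BZ$ serves as the direction of the Garside
element. Our monoid differs from those of \cite{bc} and \cite{bessis} in one
respect: when $e\geq2$, $r$ of its $r^2$ atoms are not braid reflections.

\smallskip

Section \ref{s1} recalls what we need about non-crossing partitions. The change
of action is carried out in Section \ref{s2}, for a subgroup of an arbitrary
Garside group, and the main theorem is deduced in Section \ref{s3}. In Section
\ref{s4} we identify the simple elements with an interval in the finite group
$G(de,e,r)$, as is done in \cite{bc} for $d=1$. Section \ref{s5} gives a
presentation with relations of length two. In Section \ref{s6} we decide which of
the groups $B(de,e,r)$, $d\geq2$, are isomorphic; Callegaro and Marin had
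obtained partial results \cite{cm}. The last section applies the method to the
affine type $\widetilde C_n$.

\smallskip

We do not know whether the braid group of $G_{31}$ is a Garside group. It is the
only irreducible case that remains (Corollary \ref{allgroups}).

\section*{Notations and terminology}

Unless otherwise stated, $d\geq2$, $e\geq1$ and $r\geq2$ are fixed integers, and
$m:=de$. We write $\mu_n$ for the group of $n$-th roots of unity, and set
$\zeta_n:=\exp(2i\pi/n)$ and $\zeta:=\zeta_{mr}$. The space of $n$-element subsets
of a space $Y$ is denoted by $\Conf_n(Y)$. Paths, and the permutations they
induce, are composed from left to right.

Let $M$ be a submonoid of a group $G$, with $M\cap M^{-1}=\{1\}$. Setting
$g\preccurlyeq h$ when $g^{-1}h\in M$ defines a left-invariant partial order on
$G$. Given $\Delta\in M$, the pair $(M,\Delta)$ is a \emph{Garside structure} on
$G$ if:
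\begin{itemize}
\item[(G1)] $(G,\preccurlyeq)$ is a lattice;
\item[(G2)] $\Delta^{-1}M\Delta=M$;
\item[(G3)] the interval $[1,\Delta]$ is finite and generates the monoid $M$;
\item[(G4)] for each $g\in M$, strictly increasing chains in $[1,g]$ have bounded
length.
\end{itemize}
This is equivalent to saying that $M$ is a Garside monoid in the sense of
\cite{dehornoy}, with Garside element $\Delta$ and group of fractions $G$; see
\cite[\S1.1]{bgg}. The elements of $[1,\Delta]$ are the \emph{simple} elements.
The minimal elements of $M-\{1\}$ are the \emph{atoms}; they are simple by (G3).

\section{Non-crossing partitions of type $(m,1,r)$}
\label{s1}

Nothing in this section is new.

\subsection{Partitions}
A partition of $\mu_n$ is \emph{non-crossing} if the convex hulls of its parts are
pairwise disjoint. Ordered by refinement, these partitions form a lattice
$NCP(1,1,n)$, whose maximum is the one-part partition $\triv$. Following
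\cite{bc}, let $NCP(m,1,r)$ be the lattice of $\mu_m$-invariant elements of
$NCP(1,1,mr)$. Such a partition is \emph{long} if $0$ lies in the convex hull of
one of its parts, and \emph{short} otherwise.

Up to isomorphism, $NCP(m,1,r)$ does not depend on $m\geq2$. It is the lattice of
non-crossing partitions of type $B_r$, which is graded of height $r$ and has
$\binom{2r}{r}$ elements \cite{reiner}.

\subsection{Braids}
Set $\Br_n:=\pi_1(\Conf_n(\BC),\mu_n)$. For $u\in NCP(1,1,n)$, let $b_u\in\Br_n$ be
the braid in which each point travels counterclockwise to the next point of its
part, along the boundary of the convex hull. The two points of a two-element part
are exchanged by a counterclockwise half-twist. The braid $\delta:=b_{\triv}$ is
the rotation through $2\pi/n$, and
\begin{equation}\label{rotation}
\delta^{-1}b_u\delta=b_{\zeta_n u}.
\end{equation}

\begin{theorem}[\cite{bkl}, \cite{bdm}, \cite{brady}]\label{typeA}
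The braids $b_u$ generate a monoid $M_n$ such that $(M_n,\delta)$ is a Garside
structure on $\Br_n$. The map $u\mapsto b_u$ is a poset isomorphism from
$NCP(1,1,n)$ to $[1,\delta]$, and the atoms are the half-twists along chords.
A product of $n-1$ atoms which induces the same permutation of $\mu_n$ as
$\delta$ is equal to $\delta$.
\end{theorem}

For $u\preccurlyeq v$, the \emph{complement} $u\backslash v$ is the partition
defined by $b_ub_{u\backslash v}=b_v$.

Now take $n=mr$. A $\mu_m$-invariant subset of $\BC$ with $mr$ elements cannot
contain $0$. Therefore $z\mapsto z^m$ identifies $\Conf_{mr}(\BC)^{\mu_m}$ with
$\Conf_r(\BC^*)$. We set
$$\Gamma:=\pi_1(\Conf_{mr}(\BC)^{\mu_m},\mu_{mr})=\pi_1(\Conf_r(\BC^*),\mu_r).$$
This is the Artin group of type $B_r$. The element $\delta^r$ is central in it.

\begin{theorem}[\cite{bdm}]\label{typeB}
The natural morphism identifies $\Gamma$ with the centraliser of $\delta^r$ in
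$\Br_{mr}$. The pair $(M_\Gamma,\delta)$, where $M_\Gamma:=M_{mr}\cap\Gamma$, is a
Garside structure on $\Gamma$. The map $u\mapsto b_u$ is a poset isomorphism from
$NCP(m,1,r)$ to its set of simple elements.
\end{theorem}

There are two kinds of atoms in $M_\Gamma$.
\begin{itemize}
\item For integers $i<j<i+r$, let $a_{i,j}:=b_u$, where the non-singleton parts of
$u$ are $\{\zeta^i,\zeta^j\}$ and its images under $\mu_m$. We have
$a_{i+r,j+r}=a_{i,j}$, so there are $r(r-1)$ such atoms. Each is a product of $m$
atoms of $M_{mr}$.
\item For $i\in\BZ/r\BZ$, let $t_i:=b_u$, where the only non-singleton part of $u$
is $\zeta^i\mu_m$. Each is a product of $m-1$ atoms of $M_{mr}$.
\end{itemize}
Viewed in $\pi_1(\Conf_r(\BC^*),\mu_r)$, these elements do not depend on $m$, and
$M_\Gamma$ is the dual braid monoid of type $B_r$.

\begin{theorem}[\cite{dual}, \cite{picantin}]\label{presB}
The monoid $M_\Gamma$ is presented by its atoms and the following relations, which
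list the decompositions of the simple elements of height two:
$$\begin{array}{lll}
(\R_1) & a_{i,j}a_{k,l}=a_{k,l}a_{i,j} & (i<j<k<l<i+r),\\
(\R_2) & a_{i,l}a_{j,k}=a_{j,k}a_{i,l} & (i<j<k<l<i+r),\\
(\R_3) & a_{i,k}a_{j,k}=a_{j,k}a_{i,j}=a_{i,j}a_{i,k} & (i<j<k<i+r),\\
(\R_4) & a_{i,j}t_k=t_ka_{i,j} & (i<j<k<i+r),\\
(\R_5) & a_{i,j}t_i=t_ia_{j,i+r}=a_{j,i+r}t_j=t_ja_{i,j} & (i<j<i+r).
\end{array}$$
\end{theorem}

\subsection{The winding number}
Sending a configuration to the product of its points gives a map
$\Conf_r(\BC^*)\to\BC^*$, hence a morphism $w:\Gamma\to\BZ$. Equivalently,
$2\pi w(b)$ is the sum of the variations of the argument along the $mr$ strings of
$b$.

\begin{lemma}\label{winding}
Let $u\in NCP(m,1,r)$. Then $w(b_u)=0$ if $u$ is short and $w(b_u)=1$ if $u$ is
long. In particular $w(\delta)=1$.
\end{lemma}

\begin{proof}
The strings of a non-singleton part of $u$ join up into a loop running once
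counterclockwise around the convex hull of that part. This loop has winding
number $1$ about $0$ if the hull contains $0$, and winding number $0$ otherwise.
At most one hull contains $0$.
\end{proof}

\section{Twisting a Garside structure}
\label{s2}

In this section, $(M,\Delta)$ is a Garside structure on a non-trivial group $G$.
Note that $\Delta$ has infinite order. Let $H$ be a subgroup of finite index $N$
such that $G=H\langle\Delta\rangle$. The group $\langle\Delta\rangle$ acts
transitively on the $N$ cosets $Hg$, so
$H\cap\langle\Delta\rangle=\langle\Delta^N\rangle$.

\begin{theorem}\label{twist}
Assume that $\chi:H\to\BZ$ is a morphism with $\chi(\Delta^N)=N-1$. Define
$$\theta:H\longrightarrow G,\quad h\longmapsto h\Delta^{-\chi(h)},
\qquad\text{and}\qquad M_H:=\theta^{-1}(M).$$
Then $(M_H,\Delta^N)$ is a Garside structure on $H$. For the associated order on
$H$, the map $\theta$ is a poset isomorphism, with $\theta(1)=1$ and
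$\theta(\Delta^N)=\Delta$.
\end{theorem}

The map $\theta$ is not a group morphism in general. It is the orbit map, at the
point $1$, of the action $h\cdot g:=hg\Delta^{-\chi(h)}$ of $H$ on $G$.

\begin{proof}
The assumption on $\chi$ gives, for $h\in H$ and $k\in\BZ$,
$$\theta(h\Delta^{Nk})=h\Delta^{Nk-\chi(h)-(N-1)k}=\theta(h)\Delta^k.$$
Thus $\theta$ maps $h\langle\Delta^N\rangle$ bijectively onto
$h\langle\Delta\rangle$, and $\theta(\Delta^N)=\Delta$. Since
$G=H\langle\Delta\rangle$ and
$H\cap\langle\Delta\rangle=\langle\Delta^N\rangle$, the natural map
$H/\langle\Delta^N\rangle\to G/\langle\Delta\rangle$ is bijective. Hence $\theta$
is bijective.

Since $\chi$ is a morphism, we have, for $h,h'\in H$,
\begin{equation}\label{cocycle}
\theta(h)^{-1}\theta(h')=\Delta^{\chi(h)}\,\theta(h^{-1}h')\,\Delta^{-\chi(h)}.
\end{equation}
By (G2) for $M$, it follows that
$$\theta(h)\preccurlyeq\theta(h')\iff\theta(h^{-1}h')\in M\iff h^{-1}h'\in M_H.$$
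So the relation $h^{-1}h'\in M_H$ is the pull-back of the order of $G$ by the
bijection $\theta$. As this relation is a partial order, $M_H$ is a submonoid and
$M_H\cap M_H^{-1}=\{1\}$. Properties (G1) and (G4) carry over from $G$ to $H$, and
so does the finiteness of $[1,\Delta^N]=\theta^{-1}([1,\Delta])$.

Property (G2) follows from
$\theta(\Delta^{-N}h\Delta^N)=\Delta^{-N}\theta(h)\Delta^N$.

Finally, let $h\in M_H$. By (G4) there is a saturated chain
$1=h_0\prec h_1\prec\dots\prec h_k=h$. By left-invariance, each
$h_{i-1}^{-1}h_i$ is minimal in $M_H-\{1\}$. Its image under $\theta$ is then an
atom of $M$, so it lies in $[1,\Delta]$. Hence $h$ is a product of elements of
$[1,\Delta^N]$, which proves (G3).
\end{proof}

Say that a Garside monoid is \emph{quadratic} if it is presented by its atoms and
by the equalities $xy=x'y'$ that hold between products of two atoms.

\begin{lemma}\label{quadratic}
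If $M$ is quadratic, then so is $M_H$.
\end{lemma}

\begin{proof}
In a Garside monoid, taking successive prefixes identifies the words in the atoms
that represent $g$ with the saturated chains from $1$ to $g$. Applying a relation
$xy=x'y'$ amounts to changing one term of the chain. So the monoid is quadratic if
and only if any two saturated chains from $1$ with the same endpoint are connected
by a sequence of such changes. This condition involves only the order, and
$\theta:M_H\to M$ is a poset isomorphism.
\end{proof}

\section{A Garside structure for $B(de,e,r)$}
\label{s3}

\subsection{The braid group}
The group $G(m,1,r)$ consists of the $r\times r$ monomial matrices with non-zero
entries in $\mu_m$. Let $\nu(g)$ be the product of the non-zero entries of $g$.
Then $G(de,e,r)=\nu^{-1}(\mu_d)$. Because $d\geq2$, the two groups have the same
reflecting hyperplanes, namely $X_i=0$ and $X_i=\omega X_j$ for $i\neq j$ and
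$\omega\in\mu_m$. Let $V^{\reg}\subset\BC^r$ be the complement of their union, with
basepoint $x_0:=(\zeta,\zeta^2,\dots,\zeta^r)$.

The map $(x_1,\dots,x_r)\mapsto\bigcup_i\mu_mx_i$ identifies $V^{\reg}/G(m,1,r)$
with $\Conf_{mr}(\BC)^{\mu_m}$. So there is a surjective morphism
$\pi:\Gamma\to G(m,1,r)$, such that the lift of $b$ starting at $x_0$ ends at
$\pi(b)x_0$. In particular, $\pi(b)$ determines the permutation of $\mu_{mr}$
induced by $b$.

Along this lift, the function $X_1\cdots X_r$ gets multiplied by $\nu(\pi(b))$,
while its $m$-th power winds $w(b)$ times around $0$. Hence
\begin{equation}\label{nu}
\nu(\pi(b))=\zeta_m^{w(b)}.
\end{equation}
We recover the description given in \cite{bmr}:
$$B(de,e,r):=\pi_1(V^{\reg}/G(de,e,r))=\pi^{-1}(G(de,e,r))=w^{-1}(e\BZ).$$
The \emph{full twist} is the class of the loop $t\mapsto\exp(2i\pi t)x_0$. It is
equal to $\delta^{mr}$.

\subsection{Simple elements}

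\begin{definition}
For $u\in NCP(m,1,r)$, we set
$$s_u:=\begin{cases} b_u&\text{if $u$ is short,}\\
b_u\delta^{e-1}&\text{if $u$ is long.}\end{cases}$$
We also set $\Delta:=s_{\triv}=\delta^e$ and $y_i:=t_i\delta^{e-1}$. The monoid
generated by the $s_u$ is denoted by $M(de,e,r)$.
\end{definition}

By Lemma \ref{winding}, $w(s_u)$ is $0$ or $e$, so $M(de,e,r)\subset B(de,e,r)$.

\begin{theorem}\label{main}
The pair $(M(de,e,r),\Delta)$ is a Garside structure on $B(de,e,r)$. The map
$u\mapsto s_u$ is a poset isomorphism from $NCP(m,1,r)$ to the lattice of simple
elements. The atoms are the $a_{i,j}$ and the $y_i$, and $\Delta^{dr}$ is the full
twist. For $u\preccurlyeq v$, we have
$$s_u^{-1}s_v=\begin{cases} s_{u\backslash v}&\text{if $u$ is short,}\\
s_{\zeta^{e-1}(u\backslash v)}&\text{if $u$ is long.}\end{cases}$$
\end{theorem}

\begin{proof}
Since $w(\delta)=1$, the subgroup $H:=B(de,e,r)=w^{-1}(e\BZ)$ has index $e$ in
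$\Gamma$, and $\Gamma=H\langle\delta\rangle$. The formula
$$\chi(h):=(e-1)\,\frac{w(h)}{e}$$
defines a morphism $H\to\BZ$ with $\chi(\delta^e)=e-1$. Theorem \ref{twist}
therefore applies to $(M_\Gamma,\delta)$. It gives a Garside structure
$(M_H,\delta^e)$ on $H$, and a poset isomorphism $\theta:H\to\Gamma$.

We have $\chi(s_u)=0$ for $u$ short and $\chi(s_u)=e-1$ for $u$ long. In both
cases $\theta(s_u)=b_u$. By Theorem \ref{typeB}, $u\mapsto s_u$ is thus a poset
isomorphism onto the set of simple elements of $M_H$. In particular
$M_H=M(de,e,r)$, and the atoms are $\theta^{-1}(a_{i,j})=a_{i,j}$ and
$\theta^{-1}(t_i)=y_i$. Also $\Delta^{dr}=\delta^{mr}$. Finally, (\ref{cocycle})
gives
$$\theta(s_u^{-1}s_v)=\delta^{-\chi(s_u)}\,b_{u\backslash v}\,\delta^{\chi(s_u)},$$
and the last assertion follows from (\ref{rotation}).
\end{proof}

\begin{corollary}\label{allgroups}
The group $B(de,e,r)$ is a Garside group for all $d,e,r\geq1$. More generally, so
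is the braid group of any finite complex reflection group with no irreducible
factor $G_{31}$.
\end{corollary}

\begin{proof}
A direct product of Garside groups is Garside, so we may assume that the reflection
group is irreducible. The well-generated groups, which include those of rank one
and the $G(e,e,r)$ of \cite{bc}, are covered by \cite[\S8]{bessis}. The other ones
are the $G(de,e,r)$ with $d,e,r\geq2$, covered by Theorem \ref{main}, and $G_7$,
$G_{11}$, $G_{12}$, $G_{13}$, $G_{15}$, $G_{19}$, $G_{22}$, $G_{31}$.

By \cite{bannai}, the braid groups of $G_7$, $G_{11}$, $G_{15}$ and $G_{19}$ are
isomorphic to $B(4,2,2)$, and that of $G_{13}$ to $B(6,6,2)$. Those of $G_{12}$ and
$G_{22}$ are the torus knot groups $\langle x,y\mid x^3=y^4\rangle$ and
$\langle x,y\mid x^3=y^5\rangle$, which are Garside \cite{dp}.
\end{proof}

\section{A length function on $G(de,e,r)$}
\label{s4}

For well-generated groups, the simple elements of the dual monoid correspond to an
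interval in the reflection group \cite{bc,bessis}. We prove the same for
$M:=M(de,e,r)$. The case $e=1$ being known, we assume $e\geq2$ in this section.

By Theorem \ref{presB}, there is a morphism $\ell_0:\Gamma\to\BZ$ with
$\ell_0(a_{i,j})=1$ and $\ell_0(t_i)=0$. As $\delta$ is a product of $r$ atoms and
$w(\delta)=1$, we have $\ell_0(\delta)=r-1$. On $B(de,e,r)$, set
$\ell:=\ell_0+w/e$. This is the usual length morphism, with value $1$ on the braid
reflections $a_{i,j}$ and $t_i^e$. We have
$$\ell(y_i)=(e-1)(r-1)+1\qquad\text{and}\qquad\ell(\Delta)=e(r-1)+1.$$
In particular, the $y_i$ are not braid reflections.

Set $c:=\pi(\Delta)$. Since $cx_0=\zeta_{dr}x_0$, it is a regular element.

\begin{lemma}\label{minimal}
Let $x\in M$ be such that $\pi(x)=c$. Then $\ell(x)\geq\ell(\Delta)$, with equality
only if $x=\Delta$.
\end{lemma}

\begin{proof}
Write $x$ as a product of atoms, and let $p$ be the number of factors of the form
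$y_i$. Then $w(x)=pe$. By (\ref{nu}) we have $pe\equiv e\pmod{de}$, so
$p\equiv1\pmod d$. If $p\neq1$, then $p\geq3$, and
$$\ell(x)\geq3(e-1)(r-1)+3>\ell(\Delta)$$
because $e\geq2$.

Suppose that $p=1$, and set $x':=\theta(x)=x\delta^{1-e}\in M_\Gamma$. Then
$\pi(x')=\pi(\delta)$ and $w(x')=1$. With $k:=\ell_0(x')$, we have
$$\ell(x)-\ell(\Delta)=\ell_0(x)-\ell_0(\Delta)=k-(r-1).$$
The element $x'$ is a product of one atom $t_i$ and $k$ atoms $a_{i,j}$, hence of
$mk+m-1$ atoms of $M_{mr}$. Each of these induces a transposition of $\mu_{mr}$,
and $x'$ induces the same $mr$-cycle as $\delta$. Therefore $mk+m-1\geq mr-1$, that
is, $k\geq r-1$. If equality holds, then $x'=\delta$ by Theorem \ref{typeA}, and so
$x=\Delta$.
\end{proof}

Since $G(de,e,r)$ is finite and $M$ generates $B(de,e,r)$, we have
$\pi(M)=G(de,e,r)$. For $g\in G(de,e,r)$, set
$$l(g):=\min\{\ell(x)\mid x\in M,\ \pi(x)=g\}.$$
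This is the word length in the generators $\pi(a_{i,j})$ and $\pi(y_i)$, with
respective weights $1$ and $(e-1)(r-1)+1$. We order $G(de,e,r)$ by setting
$g\preccurlyeq_l h$ when $l(g)+l(g^{-1}h)=l(h)$.

\begin{theorem}
The map $u\mapsto g_u:=\pi(s_u)$ is a poset isomorphism from $NCP(m,1,r)$ to
$P_G:=\{g\in G(de,e,r)\mid g\preccurlyeq_l c\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{minimal}, $l(c)=\ell(\Delta)$. It follows that $l(\pi(x))=\ell(x)$
whenever $x$ is a factor in a decomposition of $\Delta$ in $M$: otherwise,
replacing this factor would give a shorter element of $M$ above $c$. For
$u\preccurlyeq v$, we apply this to $s_u$, $s_v$, $s_u^{-1}s_v$ and
$s_v^{-1}\Delta$, and get $g_u\preccurlyeq_l g_v\preccurlyeq_l c$.

If $g_u=g_v$, then $\ell(s_u)=\ell(s_v)$. So the element $s_v(s_u^{-1}\Delta)$ of
$M$ has image $c$ and length $\ell(\Delta)$. By the lemma it equals $\Delta$, whence
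$u=v$.

Finally, let $g\preccurlyeq_l h\preccurlyeq_l c$. Choose $x_1,x_2,x_3\in M$ of
minimal length above $g$, $g^{-1}h$ and $h^{-1}c$. By the lemma,
$x_1x_2x_3=\Delta$. Thus $x_1=s_u$ and $x_1x_2=s_v$ for some $u\preccurlyeq v$, and
then $g=g_u$ and $h=g_v$. This proves that the map is onto $P_G$ and that its
inverse preserves the order.
\end{proof}

\section{Explicit presentations of $M(de,e,r)$ and $B(de,e,r)$}
\label{s5}

We return to an arbitrary $e\geq1$. To shorten the formulae, write
$a^+_{i,j}:=a_{i+e-1,j+e-1}$.

\begin{theorem}\label{presentation}
The monoid $M(de,e,r)$ and the group $B(de,e,r)$ are presented by the $r^2$
generators $a_{i,j}$ and $y_i$, subject to $(\R_1)$, $(\R_2)$, $(\R_3)$ and
$$\begin{array}{lll}
(\R'_4) & a_{i,j}\,y_k=y_k\,a^+_{i,j} & (i<j<k<i+r),\\[1mm]
(\R'_5) & a_{i,j}\,y_i=y_i\,a^+_{j,i+r}=a_{j,i+r}\,y_j=y_j\,a^+_{i,j} & (i<j<i+r).
\end{array}$$
\end{theorem}

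\begin{proof}
By Theorem \ref{presB} and Lemma \ref{quadratic}, $M(de,e,r)$ is quadratic. We have
to list the equalities $xy=x'y'$ between products of two atoms, with $x\neq x'$.
Under the poset isomorphism $\theta$, they correspond bijectively to the equalities
of the same form in $M_\Gamma$. The common value of the two sides of such an
equality is the join of two atoms, so it is a simple element of height two. Hence
the equalities in $M_\Gamma$ are those listed in Theorem \ref{presB}.

It remains to translate them. The map $\theta$ fixes the products of two atoms
$a_{i,j}$. By (\ref{rotation}),
$$\theta(a_{i,j}y_k)=a_{i,j}t_k\qquad\text{and}\qquad
\theta(y_ka^+_{i,j})=t_k\,\delta^{e-1}a^+_{i,j}\,\delta^{1-e}=t_ka_{i,j}.$$
So $(\R_1)$--$(\R_3)$ are unchanged, while $(\R_4)$ and $(\R_5)$ become $(\R'_4)$
and $(\R'_5)$. A presentation of a Garside monoid is also a presentation of its
group of fractions.
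\end{proof}

The presentation depends only on $r$ and on $e$ modulo $r$.

\section{Isomorphisms between the groups $B(de,e,r)$}
\label{s6}

Callegaro and Marin showed that the condition in the next theorem is sufficient,
and that $r$ and $\gcd(e,r)$ are invariants of the group \cite{cm}. For the
converse we use the method by which Charney and Crisp computed the automorphisms of
$\Gamma$ \cite{cc}.

\begin{theorem}\label{iso}
Let $d,d',r,r'\geq2$ and $e,e'\geq1$. The groups $B(de,e,r)$ and $B(d'e',e',r')$ are
isomorphic if and only if $r=r'$ and $e\equiv\pm e'\pmod r$.
\end{theorem}

\begin{proof}
The homological dimension of $B(de,e,r)$ is $r$ \cite{cm}, so we may assume that
$r=r'$. The two groups are then the subgroups $B_e:=w^{-1}(e\BZ)$ and $B_{e'}$ of
$\Gamma=\pi_1(\Conf_r(\BC^*),\mu_r)$.

We have $B_e=\ker w\rtimes\langle\delta^e\rangle$, and $\delta^r$ is central. So if
$e\equiv\pm e'\pmod r$, the identity of $\ker w$ extends to an isomorphism
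$B_e\to B_{e'}$ sending $\delta^e$ to $\delta^{\pm e'}$.

Conversely, let $\psi:B_e\to B_{e'}$ be an isomorphism. When $r=2$, Theorem
\ref{presentation} shows that the abelianisation of $B_e$ is $\BZ^2$ for $e$ odd and
$\BZ^3$ for $e$ even, and we are done. Assume that $r\geq3$. Let $\Mod$ be the
extended mapping class group of the Riemann sphere with punctures
$\mu_r\cup\{0,\infty\}$. We use three known facts.
\begin{itemize}
\item[(a)] The natural map identifies
$\overline\Gamma:=\Gamma/\langle\delta^r\rangle$ with the group of
orientation-preserving classes in $\Mod$ that fix $0$ and $\infty$ \cite{cc}.
\item[(b)] The centre of $B_e$ is generated by $\delta^{\lcm(e,r)}$ \cite{bmr}. So
the quotient of $B_e$ by its centre is its image $\overline{B}_e$ in
$\overline\Gamma$, a subgroup of index $\gcd(e,r)$.
\item[(c)] As there are at least five punctures, every isomorphism between finite
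index subgroups of $\Mod$ is the restriction of an inner automorphism
\cite{korkmaz}.
\end{itemize}
Thus the isomorphism $\overline{B}_e\to\overline{B}_{e'}$ induced by $\psi$ is
conjugation by some $f\in\Mod$. Both subgroups contain the images of the $a_{i,j}$,
so their orbits on the punctures are $\{0\}$, $\{\infty\}$ and $\mu_r$. Hence $f$
preserves $\{0,\infty\}$, and normalises $\overline\Gamma$. Comparing indices, we
get $\gcd(e,r)=\gcd(e',r)$. Set $n:=r/\gcd(e,r)$.

The stabiliser of $\{0,\infty\}$ in $\Mod$ is generated by $\overline\Gamma$ and the
two involutions $z\mapsto1/z$ and $z\mapsto\overline z$. These involutions preserve
$\mu_r$. They act on $\Gamma$, compatibly with their action by conjugation on
$\overline\Gamma$, and each changes $w$ into $-w$. Therefore conjugation by $f$
multiplies the morphism $\overline\Gamma\to\BZ/r\BZ$ induced by $w$ by a sign. In
particular,
$$w(\psi(\delta^e))\equiv\pm e\pmod r.$$

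On the other hand, by (b), the centres of $B_e$ and $B_{e'}$ are generated by
$\delta^{en}$ and $\delta^{e'n}$. So $\psi(\delta^e)^n=\delta^{\pm e'n}$, and
$w(\psi(\delta^e))=\pm e'$. We conclude that $e\equiv\pm e'\pmod r$.
\end{proof}

There are thus exactly $\lfloor r/2\rfloor+1$ isomorphism classes of groups
$B(de,e,r)$ with $d\geq2$ and a given $r$. For example, $B(4,2,5)$ is not isomorphic
to the Artin group $B(2,1,5)$, although $\gcd(e,r)=1$ for both.

\section{A remark on affine Artin groups}
\label{s7}

Let $A(\widetilde C_n)$ be the Artin group of type $\widetilde C_n$, $n\geq2$. Digne
gave it a Garside structure with infinitely many simple elements \cite{digne}. It is
not of cyclic type in the sense of \cite{hh}, but Theorem \ref{twist} shows that it
behaves like $A(\widetilde A_n)$.

\begin{proposition}
The group $A(\widetilde C_n)\times\BZ$ is a Garside group, with lattice of simple
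elements isomorphic to $NCP(2,1,n+1)$.
\end{proposition}

\begin{proof}
Take $r=n+1$, and let $H\subset\Gamma=\pi_1(\Conf_r(\BC^*),\mu_r)$ be the stabiliser
of the point $1\in\mu_r$. It is the fundamental group of the space of
configurations with one marked point $z$. Dividing the other points by $z$
identifies this space with $\BC^*\times\Conf_n(\BC-\{0,1\})$. The second factor has
fundamental group $A(\widetilde C_n)$ \cite{allcock}, so
$H\simeq\BZ\times A(\widetilde C_n)$.

Since $\delta$ permutes $\mu_r$ cyclically, $H$ has index $r$ and
$\Gamma=H\langle\delta\rangle$. Let $\chi(h)$ be $r-1$ times the winding number of
the marked point about $0$. Then $\chi(\delta^r)=r-1$, and Theorem \ref{twist}
applies.
\end{proof}

\end{document}
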